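\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\D{{\mathbb D}}
\newcommand\Hyp{{\mathbb H}}
\renewcommand\P{{\mathbb P}}
\newcommand\Qbar{\overline{\mathbb Q}}
\newcommand\eps{\varepsilon}
\newcommand\ord{\operatorname{ord}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Simultaneous torsion, uniformly in the sections]{Simultaneous torsion on elliptic surfaces, uniformly in the sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Legendre family of elliptic curves over a cover $B\to\P^1$ defined over $\Qbar$. We bound the total number of fibers on which some pair of independent sections becomes torsion. The bound is effective, and it involves only the degree of the cover, its genus, and the height of its branch points. It requires no information about the Mordell--Weil group. We prove Silverman's specialization theorem with the same uniformity. For covers with no intermediate curves, we also remove the dependence on the branch points when one of the two sections stays on a fixed cover.
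\end{abstract}

\maketitle

\section{Introduction}

This article gives bounds in the theorem of Masser and Zannier on simultaneous torsion that do not depend on the sections. The tool is the intersection theory of adelic line bundles on the base curve.

Let
$$E : y^2=x(x-1)(x-\lambda)$$
be the Legendre curve. Let $B$ be a smooth projective curve of genus $g$ over $\Qbar$, with a map $\lambda:B\to\P^1$ of degree $d$. We write $E(B)$ for the group of points of $E$ over $\Qbar(B)$, and we put $B^\circ=\lambda^{-1}(\P^1\setminus\{0,1,\infty\})$. Every $t\in B^\circ(\Qbar)$ defines a specialization homomorphism $P\mapsto P_t$ on $E(B)$. Set
$$Z_r(B)=\{t\in B^\circ(\Qbar): \text{the kernel of } P\mapsto P_t \text{ has rank at least } r\}.$$
Silverman \cite{Si1} proved that $Z_1(B)$ has bounded height. Masser and Zannier \cite{MZ1,MZ2} proved that two linearly independent sections are both torsion for only finitely many $t$. Barroero and Capuano \cite{BC} treated all pairs at once, showing that
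\begin{equation}\label{finiteness}
|Z_2(B)|<\infty .
\end{equation}

Let $\Sigma\subset\P^1(\Qbar)$ consist of $0,1,\infty$ and the branch points of $\lambda$. With $h$ the logarithmic Weil height, we measure the cover by
$$h_B=1+\max_{b\in\Sigma}h(b).$$
Throughout, $C$ and $c$ denote effectively computable positive constants that depend only on $d$ and $g$. Their values may change from one occurrence to the next.

\begin{theorem}\label{main}
For every cover $\lambda:B\to\P^1$ over $\Qbar$,
$$|Z_2(B)|\le \exp(C h_B)\qquad\text{and}\qquad |Z_3(B)|\le C\,h_B^{\,C}.$$
Any three linearly independent sections are all torsion on at most $C h_B$ fibers.
\end{theorem}

\noindent
These bounds involve neither the degrees and heights of the sections nor a field of definition.

\begin{remark}
A non-isotrivial elliptic surface takes Legendre form after a base change of degree at most $12$. The resulting $d$ and $g$ are bounded in terms of the genus of the base and the number of singular fibers. So our results apply to all such surfaces over $\Qbar$.
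\end{remark}

Several quantitative forms of the Masser--Zannier theorem are known. Binyamini \cite{Bi} made it effective in terms of the degree and height of the sections. The relative Bogomolov and Manin--Mumford theorems of K\"uhne \cite{Ku} and Gao--Habegger \cite{GH} give uniform bounds when the sections move in an algebraic family. In the direction of small heights, DeMarco and Mavraki \cite{DM1,DM2}, following \cite{DWY}, strengthened \eqref{finiteness} for each fixed surface. These results do not give Theorem \ref{main}, because we know of no bound for the heights of generators of $E(B)$ in terms of $d$, $g$ and $h_B$. In a family of elliptic surfaces, new sections of arbitrarily large height may appear along countably many Noether--Lefschetz loci; compare \cite{Cox}.

The same difficulty affects the specialization theorems of Silverman and Tate \cite{Si1,Ta}, whose constants depend on the sections. We remove this dependence too. Write $\hat h(P)$ for the canonical height over $\Qbar(B)$, and $\hat h(P_t)$ for the N\'eron--Tate height on the fiber.

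\begin{theorem}\label{tate}
For all $P\in E(B)$ and $t\in B^\circ(\Qbar)$,
$$\Big|\hat h(P_t)-\frac{\hat h(P)}{d}\,h(\lambda(t))\Big|\le C\,\hat h(P)\Big(h_B+\sqrt{h_B\,h(\lambda(t))}\Big).$$
In particular, $h(\lambda(t))\le Ch_B$ for all $t\in Z_1(B)$.
\end{theorem}

The set $Z_2(B)$ is Galois-stable over any field of definition of the cover. So Theorems \ref{main} and \ref{tate} place it in a computable finite set, even when $E(B)$ is unknown.

It is natural to expect that $|Z_2(B)|$ is bounded in terms of $d$ and $g$ alone. We do not prove this. We can eliminate $h_B$ in the following situation. Call $B$ \emph{minimal} if $E(F)$ is finite for every field $F$ with $\Qbar(\lambda)\subset F\subsetneq\Qbar(B)$. The group $E(\Qbar(\lambda))$ is finite, so every cover with primitive monodromy is minimal. This includes all covers of prime degree.

\begin{theorem}\label{gap}
If $B$ is minimal, then all but at most $C$ points $t\in Z_1(B)$ satisfy
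$$h(\lambda(t))\ge c\,h_B-C.$$
\end{theorem}

\begin{cor}\label{onesided}
Fix a cover $B_0\to\P^1$ over $\Qbar$ and integers $d,g$. There is a constant $N=N(B_0,d,g)$ with the following property. Let $B$ be any minimal cover of degree $d$ and genus $g$, and let $B'$ be the normalization of a component of $B\times_{\P^1}B_0$. If $P\in E(B)$ and $Q\in E(B_0)$ are linearly independent in $E(B')$, then they are both torsion at no more than $N$ points of $(B')^\circ$.
\end{cor}

\noindent
For example, $Q$ may be the point with $x$-coordinate $2$, while $P$ has as its $x$-coordinate any rational function $x(\lambda)$, of any degree, for which the curve $y^2=x(x-1)(x-\lambda)$ has genus at most $g$.

The proofs use the real vector space $E(B)\otimes\R$, with norm given by $\|X\|^2=\hat h(X)$. To a unit vector $X$, DeMarco and Mavraki \cite{DM2} attach an adelic $\R$-line bundle $D_X$ of degree one on $B$, with height function $h_X(t)=\hat h(X_t)$. Let $L$ be the adelic $\Q$-line bundle of degree one with height $h_L(t)=h(\lambda(t))/d$. We show that the curvature of $D_X$ obeys local estimates that depend only on the cover. From these we derive three bounds on intersection numbers. The first two are lower bounds.

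\begin{theorem}\label{lower}
Every plane in $E(B)\otimes\R$ contains unit vectors $X,Y$ with
$$D_X\cdot D_Y\ge\exp(-Ch_B).$$
Every three-dimensional subspace contains unit vectors with $D_X\cdot D_Y\ge c$.
\end{theorem}

\begin{theorem}\label{growth}
If $B$ is minimal, then $D_X\cdot L\ge c\,h_B-C$ for every unit vector $X$.
\end{theorem}

\noindent
The third is an upper bound in terms of the number of common small points.

\begin{theorem}\label{upper}
Let each of $M_1,M_2$ be either $L$ or $D_X$ for a unit vector $X$, and let $0\le\eps\le h_B$. If $N\ge1$ points of $B^\circ(\Qbar)$ have height at most $\eps$ for both $M_1$ and $M_2$, then
$$M_1\cdot M_2\le 4\eps+C\,\frac{h_B+\log N}{N}.$$
\end{theorem}

Counting common small points by comparing bounds of these three kinds is a technique of DeMarco, Krieger and Ye \cite{DKY}. The proof of Theorem \ref{upper} uses the regularization of Favre and Rivera-Letelier \cite{FRL} and the triangle inequality observed by Fili \cite{Fi}. For a fixed surface, the positivity of $D_X\cdot D_Y$ is proved in \cite{DM2}. Two observations let us control the position of $D_X$ without knowing $X$. A multiplicative fiber has non-positive height for every $D_X$. A fixed point of a deck transformation $\sigma$ has height zero for $\sigma X-X$.

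\medskip\noindent
{\bf Outline of the paper.} Section \ref{background} collects the background. Sections \ref{nonarch} and \ref{arch} contain the local estimates. Theorem \ref{tate} is proved in Section \ref{tatesection}, and the bounds on the pairing in Section \ref{pairingsection}. Section \ref{final} deduces Theorems \ref{main} and \ref{gap} and Corollary \ref{onesided}.

\section{Heights, measures, and the pairing}\label{background}

We work over a totally complex number field $K$, large enough that the cover, the group $E(B)$ and the points under discussion are defined over it. No constant depends on $K$. For a place $v$, put $n_v=[K_v:\Q_v]/[K:\Q]$, and let $B_v$ be the Berkovich analytification of $B$ over $\C_v$. We normalize $dd^c$ by $dd^c\log|s|=\delta_0$. The Riemann--Hurwitz formula gives $|\Sigma|\le C$, and Shioda's bound \cite{Sh} gives $\operatorname{rank}E(B)\le C$.

\subsection{The intersection pairing}
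All adelic line bundles below are real linear combinations of continuous semipositive ones. Such a bundle $M$ has a height function $h_M$ and curvature measures $\mu_{M,v}$. If $A$ is a divisor with Green functions $g_v$, then \cite{CT}
\begin{equation}\label{induction}
(A,g)\cdot M=h_M(A)+\sum_v n_v\int g_v\,d\mu_{M,v}.
\end{equation}

The arithmetic Hodge index theorem \cite{YZ} states that $M^2\le0$ when $\deg M=0$. So $\|M\|=(-M^2)^{1/2}$ is a Euclidean seminorm on bundles of degree zero. For a nonconstant smooth function $f$ at an archimedean place, let $\mathcal E(f)=-\int f\,dd^cf$ be its Dirichlet energy. Change the metrics of $M$ by multiples of such functions $f_v$, apply the Hodge index theorem, and optimize the multiples. This gives
\begin{equation}\label{hodge}
\|M\|^2\ \ge\ \sum_{v\mid\infty}n_v\,\frac{\big(\int f_v\,d\mu_{M,v}\big)^2}{\mathcal E(f_v)} .
\end{equation}

The bundle $L$ is given by the divisor $\frac1d\lambda^*(0)$ with Green functions $\frac1d\log^+|1/\lambda|_v$. It satisfies $L^2=0$.

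\subsection{The bundle attached to a section}
Let $\ell_v$ be the N\'eron function on a fiber, normalized as in \cite[Chapter VI]{Si2}.

\begin{theorem}[{\cite[Theorem 1.1]{DM1}}]
Let $P\in E(B)$ be non-torsion. The functions $t\mapsto\ell_v(P_t)$ are the Green functions of a continuous semipositive adelic $\Q$-divisor $D_P$. Its multiplicities are the local canonical heights of $P$ over $\Qbar(B)$. It has degree $\hat h(P)$, its height on $B^\circ$ is $\hat h(P_t)$, and $D_P^2=0$.
\end{theorem}

By the quasi-parallelogram law for $\ell_v$, the class of $D_P$ is a quadratic function of $P$. So it extends to a quadratic map $X\mapsto D_X$ on $E(B)\otimes\R$; see \cite{DM2}. We write $h_X$ and $\mu_{X,v}$ for the height and curvature of $D_X$.

By continuity, $D_X^2=0$, the function $h_X$ is non-negative on $B^\circ$, and $\mu_{X,v}$ is a positive measure of mass $\|X\|^2$. This measure gives no mass to classical points, since its potentials are continuous. If each of $M_1,M_2$ is $L$ or $D_X$ for a unit vector $X$, then
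\begin{equation}\label{distance}
\|M_1-M_2\|^2=2\,M_1\cdot M_2 .
\end{equation}
An inequality between quadratic forms in $X$ holds on $E(B)\otimes\R$ as soon as it holds on a subgroup of finite index in $E(B)$. We use this repeatedly.

\subsection{Tate curves and multiplicative fibers}
On $\C_v^*/q^\Z$, put $u=-\log|q|$. At every place \cite[\S\S VI.3--4]{Si2},
$$\ell_v(z)=\frac{(\log|z|)^2}{2u}+\frac12\log|z|+\frac u{12}-\log\Big|(1-z)\prod_{n\ge1}(1-q^nz)(1-q^n/z)\Big| .$$
Suppose that $E$ is a Tate curve over an open subset of $B^\circ_v$, and that $P$ is represented there by an invertible analytic function $z$. The last three terms are harmonic away from classical points. Therefore
\begin{equation}\label{tatemeasure}
\mu_{P,v}=dd^c\,\frac{(\log|z|)^2}{2u}.
\end{equation}

\begin{lemma}\label{cuspheight}
If $\lambda(t_0)=0$, then $h_X(t_0)\le0$ for all $X$.
\end{lemma}

\begin{proof}
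The duplication map on the $x$-line has coefficients in $\Z[\lambda]$. So for $|\lambda|_v\le1$, Tate's telescoping series gives
$$\ell_v(R)+\tfrac1{12}\log|\Delta|_v\le\tfrac12\log^+|x(R)|_v+c_v$$
for all points $R$ of the fiber. Here $\Delta$ is the discriminant, and $c_v$ is an absolute constant which vanishes for finite $v$.

Let $P$ meet the identity component at $t_0$. The Legendre equation is minimal there, so $D_P$ has multiplicity
$$\tfrac12\max\{0,-\ord_{t_0}x(P)\}+\tfrac1{12}\ord_{t_0}\Delta$$
at $t_0$. Take $R=P_t$, let $t\to t_0$, and sum over $v$. Apply the product formula to the leading coefficient of $\Delta$, and also to that of $x(P)$ if it has a pole. We obtain
$$h_P(t_0)\le\tfrac12h(x(P_{t_0}))+O(1),$$
with an absolute constant. Now replace $P$ by $nP$. The left side is multiplied by $n^2$. The right side is $O(n)$, because the smooth locus of the nodal cubic is $\mathbb G_m$. Hence $h_P(t_0)\le0$.
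\end{proof}

\subsection{Discs on the base}
We use a theorem of Dwork and Robba \cite{DR}; see also \cite{Lu}. For a prime $p$ and an integer $n$, there is an explicit $\kappa\in(0,1]$, equal to $1$ if $p>n$, with the following property. Every finite \'etale cover of degree at most $n$ of an open disc of radius $R$ over $\C_p$ splits completely over any open subdisc of radius $\kappa R$.

\begin{lemma}\label{discs}
There are constants $\kappa_v\in(0,1]$ with the following property. They depend only on $d$ and the place of $\Q$ below $v$, and they equal $1$ above primes $p>\max\{d,16\}$. Let $t\in B(K)$ have ramification index $e$ and image $a=\lambda(t)\ne\infty$. Put
$$r_v(a)=\kappa_v\min\big\{1,\ |a-b|_v : b\in\Sigma\setminus\{a,\infty\}\big\},$$
and let $U_v(t)$ be the component of $\{|\lambda-a|_v<r_v(a)\}$ containing $t$. Then:
\begin{enumerate}
\item $U_v(t)$ is a disc with coordinate $s=(\lambda-a)^{1/e}$.
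\item If $a\neq0,1$, then $E[3]$ and $E[4]$ are constant on $U_v(t)$.
\item If $a=0$, then $E$ is a Tate curve on $U_v(t)\setminus\{t\}$, with $q=\lambda^2/256+\cdots$. For finite $v$, we have $|q|=|\lambda/16|^2$.
\end{enumerate}
Moreover,
\begin{equation}\label{radii}
\sum_vn_v\log\frac1{r_v(a)}\le C\,(h(a)+h_B).
\end{equation}
\end{lemma}

\begin{proof}
Over the disc of radius $r_v(a)/\kappa_v$ about $a$, the cover is branched at most over $a$. Substitute $\lambda-a=w^{d!}$ and normalize. The cover becomes \'etale, so it splits after shrinking the disc, by the theorem just quoted if $v$ is finite. Thus $U_v(t)$ is the quotient of a $w$-disc by a group of rotations, which proves (1). The same theorem applied to $E[3]$ and $E[4]$ gives (2). Statement (3) holds on $0<|\lambda|_v<1$ above odd primes, and on a fixed smaller punctured disc above $2$ and $\infty$. Finally, the left side of \eqref{radii} is at most $C+\sum_b h(a-b)$.
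\end{proof}

\section{Non-archimedean estimates}\label{nonarch}

In this section $v$ is a finite place.

\begin{lemma}\label{nomass}
If $t\in B^\circ(K)$, then $\mu_{X,v}(U_v(t))=0$ for all $X$.
\end{lemma}

\begin{proof}
We may take $X=P\in E(B)$. Write $U=U_v(t)$, and choose $n\in\{3,4\}$ prime to the residue characteristic. The level structure maps $U$ to the modular curve $X(n)\simeq\P^1$, which has good reduction and whose cusps have distinct reductions. The image is a disc containing no cusp, so it lies in one residue class.

Suppose first that this class contains a cusp. Then $E$ is a Tate curve over $U$, with $q$ invertible. As $U$ is simply connected, $P$ lifts to an invertible function $z$. Invertible functions on a disc have constant absolute value, so \eqref{tatemeasure} vanishes.

Otherwise $E$ has a Weierstrass equation over $U$ with coefficients bounded by $1$ and with $|\Delta|=1$. For this equation, $\ell_v(P)=\frac12\log^+|x(P)|$. So $\mu_{P,v}$ is supported on the points of $U$ that $x(P)$ maps to the Gauss point. At such a point the residue field is a rational function field, the coefficients reduce to constants, and $x(P)$ does not. This would give a nonconstant map from $\P^1$ to an elliptic curve, so there is no such point.
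\end{proof}

\begin{lemma}\label{nonarchcusp}
For every unit vector $X$, we have $\int\log^+|1/\lambda|_v\,d\mu_{X,v}\le2\log(1/r_v(0))$.
\end{lemma}

\begin{proof}
Let $\lambda(t_0)=0$ and $P\in E(B)$. The punctured Berkovich disc $U_v(t_0)\setminus\{t_0\}$ is simply connected, so $P$ lifts to an invertible function $z$ on it. Then $\log|z|$ is an affine function of $\log|s|$, and hence $\log|z|=ku+\alpha$ for some constants $k,\alpha$. By \eqref{tatemeasure}, $\mu_{P,v}=dd^c(\alpha^2/2u)$ on the disc. So the mass of $\{u>u_0\}$ is a constant multiple of $u_0^{-2}$. Integrating, we find on this disc
\begin{equation}\label{tail}
\int(u-u_0)^+\,d\mu_{P,v}\le u_0\,\mu_{P,v}(\{u>u_0\}).
\end{equation}
This inequality extends to all $X$. Let $u_0$ decrease to the boundary value of $u$, which is at most $2\log(1/r_v(0))$. We have
$$\log^+|1/\lambda|_v\le\log(1/r_v(0))+\tfrac12(u-u_0)^+,$$
where the last term is taken to be zero outside the discs. Summing \eqref{tail} over the points $t_0$ proves the lemma.
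\end{proof}

\section{Archimedean estimates}\label{arch}

In this section $v$ is archimedean, and we write $\mu_X=\mu_{X,v}$.

\subsection{The local model}
Let $\D=\{|w|<1\}$ map holomorphically to $B^\circ_v$. Over $\D$ we can write $E=\C/(\Z+\Z\tau)$, with $\tau:\D\to\Hyp$ holomorphic. A vector $X$ is represented by a holomorphic function $z$, a real linear combination of elliptic logarithms. Put
$$\beta=\frac{\Im z}{\Im\tau},\qquad a=z'-\beta\tau'.$$
Formula \eqref{tatemeasure} shows that the pull-back of $\mu_X$ is $|a|^2\,dA/\Im\tau$, where $dA$ is Euclidean area. Differentiation gives
\begin{equation}\label{CR}
\frac{\partial\beta}{\partial w}=\frac{a}{2i\Im\tau},\qquad\frac{\partial a}{\partial\bar w}=\frac{\tau'}{2i\Im\tau}\,\bar a .
\end{equation}
The measure is unchanged by the usual action of $\mathrm{SL}_2(\R)$ on the pair $(\tau,z)$. We always use this action to arrange that $\tau(0)=i$.

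\begin{lemma}\label{elliptic}
Let $m$ be the mass of $\{|w|<1/2\}$ for the pull-back of $\mu_X$. Then the $C^2$-norm of $a$ on $\{|w|\le1/4\}$ is at most $C\sqrt m$.
\end{lemma}

\begin{proof}
By the Schwarz--Pick lemma, $1/\Im\tau$, $\tau$, and the derivatives of $\tau$ of each fixed order are bounded on $\{|w|\le1/2\}$. Subtracting a real multiple of $\tau$ from $z$ does not change $a$. So we may assume that $\beta$ has mean zero on this disc. By \eqref{CR} and the Poincar\'e inequality, $\beta$ has $L^2$-norm at most $C\sqrt m$. The same then holds for the harmonic function $\Im z=\beta\Im\tau$. Interior estimates for harmonic functions bound $z'$, $\beta$ and their derivatives on the smaller disc.
\end{proof}

\subsection{Multiplicative fibers}

\begin{lemma}\label{archcusp}
For every unit vector $X$, we have $\int\log^+|1/\lambda|_v\,d\mu_X\le2\log(1/r_v(0))+C$.
\end{lemma}

\begin{proof}
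Take $u_0=2\log(1/r_v(0))+C$. Near a point $t_0\in\lambda^{-1}(0)$ of ramification index $e$, the region $\{u>u_0\}$ is a relatively compact disc in $U_v(t_0)$, with coordinate $q^{1/2e}$. A section $P$ through the identity component is represented there by a function $z$ that is holomorphic and nonzero, also at $t_0$.

Let $J(u)$ be the mean of $(\log|z|)^2/2u$ over the circle of level $u$. Since $(\log|z|)^2$ is subharmonic, $uJ(u)$ is non-increasing. Hence $J\le-uJ'$. By \eqref{tatemeasure} and Jensen's formula,
$$\int(u-u_0)^+d\mu_P=2eJ(u_0),\qquad\mu_P(\{u>u_0\})=-2eJ'(u_0).$$
So \eqref{tail} holds, and we conclude as in Lemma \ref{nonarchcusp}.
\end{proof}

\subsection{Orthogonal sections have different measures}
Let $\delta_v\le1$ be the least chordal distance between two distinct points of $\Sigma$ in $\P^1(\C_v)$. We first bound the variation of the period map from below.

\begin{lemma}\label{periodmap}
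Let $\D\to B^\circ_v$ be a universal covering map, and let $0<\gamma\le1/4$. Then
$$\max_{|w|\le\gamma}|\tau'(w)|\ge c\,\gamma^{d}\,\delta_v .$$
\end{lemma}

\begin{proof}
Up to an isometry of $\Hyp$, the map $\tau$ is the lift of $\lambda$ to universal covers. The hyperbolic metric of $\P^1\setminus\{0,1,\infty\}$ dominates a multiple of the spherical metric. A path in $\Hyp$ joining two distinct points above $\Sigma$ projects either to a path between distinct points of $\Sigma$ or to an essential loop. In both cases its length is at least $c\delta_v$.

So a hyperbolic disc $V$ of radius $c\delta_v$ about $\tau(0)$ contains at most one critical value. The component of $\tau^{-1}(V)$ containing $0$ is then a disc, mapping properly to $V$ with degree at most $d$. Parametrize it by $\psi:\D\to\D$ with $\psi(0)=0$, and identify $V$ with $\D$, center to center. Then $\tau\circ\psi$ is a Blaschke product of degree at most $d$ that vanishes at $0$.

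By Jensen's formula, this product has modulus at least $\gamma^d$ somewhere on the circle of radius $\gamma$. By the Schwarz lemma, $\psi$ maps that circle into $\{|w|\le\gamma\}$. So $\tau$ varies by at least $c\gamma^d\delta_v$ on this disc.
\end{proof}

For orthonormal vectors $X_1,\dots,X_r$, let $\mathcal X$ be the finite set of unit vectors $X_k$ and $(X_k\pm X_l)/\sqrt2$, for $k\ne l$.

\begin{prop}\label{anisotropy}
Let $\theta=\delta_v^2$ if $r=2$, and $\theta=1$ if $r=3$. There are $X,Y\in\mathcal X$ and a nonconstant smooth function $f$ on $B_v$ such that
$$\Big(\int f\,d(\mu_X-\mu_Y)\Big)^2\ge c\,\theta^6\,\mathcal E(f).$$
\end{prop}

\begin{proof}
\emph{Step 1: choosing a point.} Give $B^\circ_v$ its hyperbolic metric, and let $\iota$ be the minimum of $1$ and the injectivity radius. The thick--thin decomposition \cite[Chapter 4]{Bu} gives three facts.
\begin{itemize}
\item[(a)] $\iota(x)\le C_0\,\iota(x')$ when $x$ and $x'$ are within distance $2$, where $C_0\ge 2$ is absolute.
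\item[(b)] The integral of $\iota^{-1/2}$ with respect to hyperbolic area is at most $C$.
\item[(c)] A universal covering $\D\to B^\circ_v$ with $0\mapsto x$ is at most $C/\iota(x)$-to-one on $\{|w|\le1/2\}$.
\end{itemize}
Let $\rho$ be the hyperbolic density of $\sum_k\mu_{X_k}$, and put $\varphi=\iota^{1/2}\rho$. The total mass is $r$, so (b) gives a point where $\varphi\ge c$. By (c) and Lemma \ref{elliptic}, we have $\varphi\le C\iota^{-1/2}$ everywhere.

Starting from that point, repeatedly move a distance at most $2$ to a point where $\varphi$ is at least $C_0$ times larger, as long as this is possible. By (a), the upper bound $C\iota^{-1/2}$ grows by a factor at most $C_0^{1/2}$ at each step. So the process stops, at a point $x_0$. With $\rho_0=\rho(x_0)$, we have
\begin{equation}\label{goodpoint}
\iota(x_0)\rho_0^2\ge c,\qquad\rho\le C\rho_0\ \text{ within distance $2$ of } x_0 .
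\end{equation}

Take a universal covering with $0\mapsto x_0$. Let $a_k$ be the function $a$ attached to $X_k$, divided by $\sqrt{\rho_0}$. By Lemma \ref{elliptic} and \eqref{goodpoint}, the $a_k$ have $C^2$-norm at most $C$ on $\{|w|\le1/4\}$. Also $\sum_k|a_k(0)|^2=4$. For $X=\sum x_kX_k$, the Euclidean density of $\mu_X$ is $\rho_0\sum x_kx_lm_{kl}$, where
$$m_{kl}=\Re(a_k\bar a_l)/\Im\tau .$$

\emph{Step 2: at some point with $|w|\le1/8$, the traceless part of $(m_{kl})$ has norm at least $c\theta$.} For $r=3$ this holds at $w=0$, where the matrix has trace $4$ and rank at most $2$.

For $r=2$, put $p_\pm=a_1\pm ia_2$. Then
$$p_+\bar p_-=|a_1|^2-|a_2|^2+2i\Re(a_1\bar a_2),$$
so we need a point where $|p_+p_-|\ge c\delta_v^2$. Changing the sign of $X_2$ if necessary, we may assume $|p_+(0)|\ge2$. Then $|p_+|\ge1$ on $\{|w|\le2\gamma\}$ for a constant $\gamma\le1/16$. The second equation in \eqref{CR} gives
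$$\frac{\partial p_-}{\partial\bar w}=\frac{\tau'}{2i\Im\tau}\,\bar p_+ .$$
By Lemma \ref{periodmap}, $|\nabla p_-|\ge c\delta_v$ at some point with $|w|\le\gamma$. The second derivatives of $p_-$ are bounded. So Taylor's formula, on a segment whose length is a small multiple of $\delta_v$, gives a point with $|w|\le2\gamma$ and $|p_-|\ge c\delta_v^2$.

\emph{Step 3: the test function.} By Step 2, there are $X,Y\in\mathcal X$ such that $\mu_X-\mu_Y$ has density at least $c\rho_0\theta$ at some point with $|w|\le 1/8$. Since the $m_{kl}$ have bounded gradient, this persists, with a smaller $c$, on a disc of radius $c\theta$.

Let $f_0\ge0$ be a standard bump function rescaled to this disc. Its Dirichlet energy is at most $C$, and its integral against $\mu_X-\mu_Y$ is at least $c\rho_0\theta^3$. Let $f(x)$ be the sum of $f_0$ over the preimages of $x$. Then $f$ has the same integral. By (c) and the Cauchy--Schwarz inequality, $\mathcal E(f)\le C/\iota(x_0)$. The first inequality in \eqref{goodpoint} completes the proof.
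\end{proof}

\section{Proof of Theorem \ref{tate}}\label{tatesection}

\subsection{Regularized points}
Fix $0<\eta\le1/4$. Put $\eta_v=\eta$ at archimedean places and $\eta_v=1$ at the others. Let $t\in B^\circ(K)$, and let $a,e,s$ be as in Lemma \ref{discs}. We write $\hat t$ for the divisor $(t)$ with the Green functions
$$g_{t,v}=\log^+\frac{\eta_v\,r_v(a)^{1/e}}{|s|_v}\ \text{ on } U_v(t),\qquad g_{t,v}=0\ \text{ elsewhere}.$$
For almost all $v$, the set $U_v(t)$ is the residue disc of $t$ in a smooth model. So $\hat t$ is a continuous semipositive adelic divisor of degree one.

\begin{lemma}\label{regular}
Let $M$ be $L$ or $D_X$ for a unit vector $X$, and let $t\ne t'$ be points of $B^\circ(K)$. Then
$$0\le\hat t\cdot M-h_M(t)\le C\eta,\qquad\hat t\cdot\hat t'\ge0,$$
and
$$-\hat t^{\,2}\le C\big(h(\lambda(t))+h_B\big)+\log(1/\eta).$$
\end{lemma}

\begin{proof}
We apply \eqref{induction}. At a finite place, $\mu_{M,v}$ gives no mass to $U_v(t)$. For $D_X$ this is Lemma \ref{nomass}. For $L$ it holds because $\lambda(U_v(t))$ does not contain the Gauss point.

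At an archimedean place, Lemma \ref{elliptic} applied to $U_v(t)$ gives $\int g_{t,v}\,d\mu_{X,v}\le C\eta^2$. Also $g_{t,v}\le\log^+(\eta/|\lambda-a|)$, whose mean over the circle $|\lambda|=1$ is at most $C\eta$. This proves the first claim.

The second claim holds because the Green functions and curvatures are non-negative. For the third, $g_{t,v}$ vanishes on the support of the curvature of $\hat t$. The differential of $s$ at $t$ is, up to a root of unity, an algebraic cotangent vector independent of $v$. Hence
$$\hat t^{\,2}=\sum_vn_v\log\big(\eta_v\,r_v(a)^{1/e}\big),$$
and \eqref{radii} applies.
\end{proof}

\subsection{Comparison with the Weil height}
Let $X$ be a unit vector, and put $\Lambda=D_X\cdot L$. By \eqref{induction},
$$d\,\Lambda=h_X(\lambda^*(0))+\sum_vn_v\int\log^+|1/\lambda|_v\,d\mu_{X,v}.$$
Lemmas \ref{cuspheight}, \ref{nonarchcusp} and \ref{archcusp}, with \eqref{distance} and \eqref{radii}, give
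\begin{equation}\label{Lambdabound}
0\le\Lambda\le Ch_B .
\end{equation}

Now take $\eta=1/4$ and $t\in B^\circ(K)$. By Lemma \ref{regular},
$$(\hat t-L)\cdot(D_X-L)=h_X(t)-h_L(t)-\Lambda+O(1)$$
and
$$\|\hat t-L\|^2=2\,\hat t\cdot L-\hat t^{\,2}\le C\big(h(\lambda(t))+h_B\big).$$
Since $\|D_X-L\|^2=2\Lambda$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
\big|h_X(t)-h_L(t)-\Lambda\big|\le C\sqrt{\Lambda\,\big(h(\lambda(t))+h_B\big)}+C .
\end{equation}
Inserting \eqref{Lambdabound}, we get
\begin{equation}\label{realtate}
\Big|h_X(t)-\frac1d\,h(\lambda(t))\Big|\le C\Big(h_B+\sqrt{h_B\,h(\lambda(t))}\Big)
\end{equation}
for all unit vectors $X$. Taking $X=P/\|P\|$ proves the inequality of Theorem \ref{tate}; it is trivial for torsion $P$. It follows from \eqref{realtate} that
\begin{equation}\label{boundedheight}
h_X(t)\le h_B\quad\Longrightarrow\quad h(\lambda(t))\le Ch_B ,
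\end{equation}
which includes the assertion about $Z_1(B)$. \qed

\section{Proof of Theorems \ref{lower}, \ref{growth} and \ref{upper}}\label{pairingsection}

\subsection{Proof of Theorem \ref{lower}}
Choose an orthonormal basis of the subspace, and form the set $\mathcal X$. By \eqref{hodge} and Proposition \ref{anisotropy},
$$\sum_{X,Y\in\mathcal X}\|D_X-D_Y\|^2\ \ge\
\begin{cases}c\sum_{v\mid\infty}n_v\,\delta_v^{12}&\text{in dimension }2,\\ c&\text{in dimension }3.\end{cases}$$
Liouville's inequality gives $\sum_{v\mid\infty}n_v\log(1/\delta_v)\le Ch_B$. Since $\sum_{v\mid\infty}n_v=1$, convexity shows that the first bound is at least $\exp(-Ch_B)$. The set $\mathcal X$ has bounded size, so the theorem follows from \eqref{distance}. \qed

\subsection{Proof of Theorem \ref{growth}}
We may assume $h_B>1$. Choose a branch point $b$ with $h(b)=h_B-1$, so that $b\notin\{0,1,\infty\}$.

Let $\tilde B$ be the Galois closure of $B\to\P^1$, with group $G$, and write $B=\tilde B/H$. The curve $\tilde B$ has the same set $\Sigma$, and its degree and genus are bounded in terms of $d$ and $g$. Pulling $X$ back to $\tilde B$ and rescaling it to a unit vector divides $D_X\cdot L$ by $|H|$. So we may work on $\tilde B$, with a unit vector $X$ fixed by $H$.

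Let $I$ be the normal subgroup of $G$ generated by the inertia groups above $b$. It is nontrivial, so it is not contained in $H$. The average of $X$ over $I$ is fixed by $IH$. It therefore lies in $E(F)\otimes\R$ for a proper subfield $F$ of $\Qbar(B)$, and it vanishes because $B$ is minimal.

Hence some element of $I$ moves $X$ by a distance at least $1$. That element is a product of at most $|G|$ elements of inertia groups, and $G$ acts by isometries. So there are $t\in\lambda^{-1}(b)$ and $\sigma\in G$ fixing $t$ such that
$$\|\sigma X-X\|\ge1/|G| .$$

Put $Y=(\sigma X-X)/\|\sigma X-X\|$. The quadratic form $X\mapsto D_X\cdot L$ is non-negative and $G$-invariant, so
$$D_Y\cdot L\le4|G|^2\,D_X\cdot L .$$
Since $\sigma$ fixes $t$, we have $(\sigma P)_t=P_t$ for every section $P$. Thus $h_Y(t)=0$. Inequality \eqref{CS}, applied to $Y$ and $t$, now gives
$$h_B\le C\sqrt{(D_Y\cdot L)\,h_B}+C .$$
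Hence $h_B\le C(D_Y\cdot L+1)$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{upper}}
Let $t_1,\dots,t_N$ be the given points. By \eqref{boundedheight}, or directly if $M_1=L$, they satisfy $h(\lambda(t_i))\le Ch_B$. Take $\eta=1/(4N)$, and put $A=\frac1N\sum_i\hat t_i$. For $k=1,2$, Lemma \ref{regular} gives
$$\|A-M_k\|^2=2\,A\cdot M_k-A^2\le2\eps+C\eta-\frac1{N^2}\sum_i\hat t_i^{\,2}\le2\eps+C\,\frac{h_B+\log N}{N}.$$
The triangle inequality and \eqref{distance} complete the proof. \qed

\section{Proof of Theorems \ref{main} and \ref{gap}}\label{final}

We first count the small points of a single real subspace.

\begin{theorem}\label{bogomolov}
Let $W\subset E(B)\otimes\R$ be a subspace. For $\eps>0$, let $S(W,\eps)$ be the set of $t\in B^\circ(\Qbar)$ such that $h_X(t)\le\eps$ for all unit vectors $X\in W$.
\begin{enumerate}
\item If $\dim W=2$, then $|S(W,e^{-Ch_B})|\le e^{Ch_B}$.
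\item If $\dim W=3$, then $|S(W,c)|\le Ch_B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\delta\le1$ be the lower bound of Theorem \ref{lower} for the relevant dimension, and put $\eps=\delta/8$. If $S(W,\eps)$ contains $N$ points, then Theorem \ref{upper} gives
$$\frac\delta2\le C\,\frac{h_B+\log N}{N}.$$
This bounds $N$ as stated.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For three independent sections, apply Theorem \ref{bogomolov}(2) to their span.

Now let $t\in Z_r(B)$, with $r\ge1$. The non-negative quadratic form $X\mapsto h_X(t)$ vanishes on an $r$-dimensional subspace $W_t$. By \eqref{boundedheight} and \eqref{realtate}, it is at most $Ch_B\|X\|^2$ everywhere. Hence
\begin{equation}\label{net}
h_X(t)\le Ch_B\,\operatorname{dist}(X,W_t)^2 .
\end{equation}

The dimension of $E(B)\otimes\R$ is at most $C$. So for $0<\gamma<1$, there is a collection of at most $(C/\gamma)^C$ subspaces $W$ of dimension $r$ with this property: for every $W_t$, some $W$ in the collection has all its unit vectors within $\gamma$ of $W_t$. By \eqref{net}, the sets $S(W,Ch_B\gamma^2)$ cover $Z_r(B)$.

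For $r=2$, take $\gamma=e^{-Ch_B}$ with $C$ large. For $r=3$, take $\gamma=c\,h_B^{-1/2}$ with $c$ small. Theorem \ref{bogomolov} then gives the two bounds. \qed

\subsection{Proof of Theorem \ref{gap}}
The statement is trivial for bounded $h_B$. So by Theorem \ref{growth}, we may assume that $D_X\cdot L\ge c_1h_B$ for all unit vectors $X$, where $c_1=c_1(d,g)\le1$. Put $\eps=c_1h_B/8$.

For each unit vector $X$, Theorem \ref{upper} shows that at most $C$ points satisfy both $h_X(t)\le\eps$ and $h_L(t)\le\eps$. By \eqref{net} with $r=1$, there is a set of at most $C$ unit vectors such that every $t\in Z_1(B)$ has $h_X(t)\le\eps$ for one of them. So at most $C$ points of $Z_1(B)$ have $h_L(t)\le\eps$. \qed

\subsection{Proof of Corollary \ref{onesided}}
Suppose that $P$ and $Q$ are both torsion at $t\in(B')^\circ$. Then $t$ maps into $Z_1(B)$ and into $Z_1(B_0)$. By Theorem \ref{tate} for $B_0$, we have $h(\lambda(t))\le T$ for a constant $T=T(B_0)$.

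If $h_B>C(1+T)$ with $C$ large, then Theorem \ref{gap} leaves at most $C$ possibilities for the image of $t$ in $B$. Otherwise the degree of $B'$, its genus, and $h_{B'}=\max\{h_B,h_{B_0}\}$ are all bounded in terms of $B_0$, $d$ and $g$. Since $t\in Z_2(B')$, Theorem \ref{main} applied to $B'$ finishes the proof. \qed

\begin{thebibliography}{DKY}

\bibitem[BC]{BC} F. Barroero and L. Capuano, Linear relations in families of powers of elliptic curves, \emph{Algebra Number Theory} 10 (2016).

\bibitem[Bi]{Bi} G. Binyamini, Point counting for foliations over number fields, \emph{Forum Math. Pi} 10 (2022).

\bibitem[Bu]{Bu} P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

\bibitem[CT]{CT} A. Chambert-Loir and A. Thuillier, Mesures de Mahler et \'equidistribution logarithmique, \emph{Ann. Inst. Fourier} 59 (2009).

\bibitem[Co]{Cox} D. Cox, The Noether--Lefschetz locus of regular elliptic surfaces with section and $p_g\ge2$, \emph{Amer. J. Math.} 112 (1990).

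\bibitem[DKY]{DKY} L. DeMarco, H. Krieger and H. Ye, Uniform Manin--Mumford for a family of genus 2 curves, \emph{Ann. of Math.} 191 (2020).

\bibitem[DM1]{DM1} L. DeMarco and N. M. Mavraki, Variation of canonical height and equidistribution, \emph{Amer. J. Math.} 142 (2020).

\bibitem[DM2]{DM2} L. DeMarco and N. M. Mavraki, Elliptic surfaces and intersections of adelic $\R$-divisors, \emph{J. Eur. Math. Soc.} 26 (2024).

\bibitem[DWY]{DWY} L. DeMarco, X. Wang and H. Ye, Torsion points and the Latt\`es family, \emph{Amer. J. Math.} 138 (2016).

\bibitem[DR]{DR} B. Dwork and P. Robba, On natural radii of $p$-adic convergence, \emph{Trans. Amer. Math. Soc.} 256 (1979).

\bibitem[FRL]{FRL} C. Favre and J. Rivera-Letelier, \'Equidistribution quantitative des points de petite hauteur sur la droite projective, \emph{Math. Ann.} 335 (2006).

\bibitem[Fi]{Fi} P. Fili, A metric of mutual energy and unlikely intersections for dynamical systems, preprint, 2017.

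\bibitem[GH]{GH} Z. Gao and P. Habegger, The relative Manin--Mumford conjecture, arXiv:2303.05045.

\bibitem[K\"u]{Ku} L. K\"uhne, The relative Bogomolov conjecture for fibered products of elliptic curves, \emph{J. Reine Angew. Math.} 795 (2023).

\bibitem[L\"u]{Lu} W. L\"utkebohmert, Riemann's existence problem for a $p$-adic field, \emph{Invent. Math.} 111 (1993).

\bibitem[MZ1]{MZ1} D. Masser and U. Zannier, Torsion anomalous points and families of elliptic curves, \emph{Amer. J. Math.} 132 (2010).

\bibitem[MZ2]{MZ2} D. Masser and U. Zannier, Torsion points on families of squares of elliptic curves, \emph{Math. Ann.} 352 (2012).

\bibitem[Sh]{Sh} T. Shioda, On elliptic modular surfaces, \emph{J. Math. Soc. Japan} 24 (1972).

\bibitem[Si1]{Si1} J. H. Silverman, Heights and the specialization map for families of abelian varieties, \emph{J. Reine Angew. Math.} 342 (1983).

\bibitem[Si2]{Si2} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Springer, 1994.

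\bibitem[Ta]{Ta} J. Tate, Variation of the canonical height of a point depending on a parameter, \emph{Amer. J. Math.} 105 (1983).

\bibitem[YZ]{YZ} X. Yuan and S.-W. Zhang, The arithmetic Hodge index theorem for adelic line bundles, \emph{Math. Ann.} 367 (2017).

\end{thebibliography}

\end{document}
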